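# The Ramsey threshold for expanded cliques in randomly perturbed hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K_t^+$ be the $3$-uniform expansion of $K_t$. For even $t$, Aigner-Horev, Hefetz and Schacht bounded the threshold at which a randomly perturbed dense $3$-graph becomes Ramsey for $K_t^+$ by $n^{-1/m_3(K_t^+,K_{t/2}^+)}$. They conjectured that this is optimal for even $t\ge6$. We disprove the conjecture for every such $t$ and show that the threshold is $n^{-1/m_3(K_t^+,K_{\lceil t/3\rceil}^+)}$ for all $t\ge4$. More generally, we determine the threshold in every uniformity $k\ge3$, for two expanded cliques of possibly different sizes, at every seed density up to the Turán density of the smaller one. For the lower bound we prove the Kohayakawa–Kreuter 0-statement for expanded cliques.

## 1. Introduction

Fix $k\ge3$. The *expanded clique* $K_a^+$ is the $k$-graph obtained from $K_a$ by adding $k-2$ new vertices to each edge. The $a$ original vertices are its *branch vertices*. Thus $K_2^+$ is a single edge, any two of whose vertices may serve as branch vertices.

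We write $\Gamma\to(A,B)$ if every red/blue colouring of the edges of $\Gamma$ contains a red $A$ or a blue $B$. Throughout, $R$ is the binomial random $k$-graph on $[n]$ with edge probability $p$.

A *seed of density $d$* is a $k$-graph on $[n]$ with at least $d\binom nk$ edges. Following [6], we call $\hat p$ the *perturbed threshold* for $(A,B)$ at density $d$ if the following two statements hold.

* **1-statement.** If $p/\hat p\to\infty$, then for every sequence $H_n$ of seeds of density $d$, a.a.s. $H_n\cup R\to(A,B)$.
* **0-statement.** For some such sequence, if $p/\hat p\to0$, then a.a.s. $H_n\cup R\not\to(A,B)$.

Put $\beta_2=2$ and $\beta_b=2/(b+1)$ for $b\ge3$. For $a\ge b\ge2$ define
$$\alpha(a,b)=\alpha(b,a)=\frac{a-2+\beta_b}{\binom a2},\qquad p_{a,b}=p_{b,a}=n^{-(k-2)-\alpha(a,b)}.$$
In terms of the usual asymmetric $k$-density, $p_{a,b}=n^{-1/m_k(K_a^+,K_b^+)}$; this follows from Lemma 4 below.

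### Previous results

For cliques in graphs, the perturbed threshold was studied by Krivelevich, Sudakov and Tetali [13], Das and Treglown [6], Powierski [17], and Heath and McGinnis [10].

For expanded cliques, the best result known to me is due to Aigner-Horev, Hefetz and Schacht [1]. It states that for $k=3$, $d>0$ and even $t\ge4$, the perturbed threshold for $(K_t^+,K_t^+)$ is at most $p_{t,t/2}$. They remark that their method extends to higher uniformities and to asymmetric pairs, the latter with the bound $p_{t,\lceil s/2\rceil}$ for large $t\ge s$. They conjecture that $p_{t,t/2}$ is optimal for every even $t\ge6$ [1, §6.2].

### New results

Let $\pi_\ell=\ell(\ell-1)\cdots(\ell-k+1)/\ell^k$. Then $\pi_{k-1}=0$, and $\pi_\ell$ increases to $1$.

**Theorem 1.** *Let $\ell\ge k\ge3$ and $\pi_{\ell-1}<d\le\pi_\ell$. Let $t\ge s\ge3$ with $t>\ell$.*

1. *If $s>\ell$, the perturbed threshold for $(K_t^+,K_s^+)$ at density $d$ is $p_{t,\lceil s/\ell\rceil}$. The only exception is $(s,t)=(2\ell,2\ell+1)$, where it is $p_{s,3}$.*
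2. *If $s>2\ell$, there are constants $c,C>0$ such that the 1-statement holds for $p\ge Cp_{t,\lceil s/\ell\rceil}$ and the 0-statement holds for $p\le cp_{t,\lceil s/\ell\rceil}$.*
3. *If $s\le k$, the perturbed threshold is $p_{s,\lceil t/\ell\rceil}$.*

The Turán density of $K_s^+$ is $\pi_{s-1}$ (Mubayi [15]), so part 1 covers every density up to that value. If $s\le t\le k$, every large dense seed is already Ramsey, by Lemmas 5 and 6. Hence for $d\le k!/k^k$ the problem is settled for all $s,t\ge3$. The range $k<s\le\ell$ is not treated here.

**Corollary 2.** *Let $k=3$, $t\ge4$ and $0<d\le2/9$. The perturbed threshold for $(K_t^+,K_t^+)$ is*
$$p_{t,\lceil t/3\rceil}=n^{-1/m_3(K_t^+,\,K^+_{\lceil t/3\rceil})}.$$
*In particular, the 1-statement holds at this probability for every $d>0$, and the conjecture of [1] is false for every even $t\ge6$.*

Indeed, $\lceil t/3\rceil<t/2$ for even $t\ge6$, so the improvement is by a power of $n$. The table lists the exponent $x$ in $p=n^{-x}$.

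| $t$ | 4 | 5 | 6 | 7 | 8 | 10 |
|---|---|---|---|---|---|---|
| upper bound in [1] | 5/3 | – | 13/10 | – | 43/35 | 32/27 |
| threshold | 5/3 | 3/2 | 7/5 | 53/42 | 69/56 | 89/75 |

The lower bounds need the following result about $R$ alone.

**Theorem 3.** *Let $k\ge3$ and $a\ge b\ge3$. If $p=o(p_{a,b})$, then a.a.s. $R\not\to(K_a^+,K_b^+)$. If $a>b$, the same holds for $p\le cp_{a,b}$, where $c=c(k,a,b)>0$.*

The matching 1-statement is known [5, 8, 9]. The Kohayakawa–Kreuter conjecture has been resolved for graphs [4]. However, the general hypergraph 0-statements in [9] and [3] require $k$-density at least $1$ and greater than $1$, respectively, whereas $m_k(K_b^+)<1$.

### Method

The main step is the deterministic Proposition 7. It associates with the seed a dense graph $G$ that *does not depend on the colouring*. In any colouring without the required cliques, the edges of $G$ can be expanded in one fixed colour, apart from a $K_{N,N}$-free set of exceptions. No regularity lemma is used.

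The idea of playing a red and a blue extension against a monochromatic smaller clique appears in [1, 6]. Section 4 adapts the container arguments of [9, 16] and then places cliques one at a time, as in [10]. The exploration in Section 5 is modelled on that of Kuperwasser, Samotij and Wigderson [14].

## 2. Preliminaries

We always assume that $n$ is large. Directly from the definition, for $a\ge3$,
$$\frac2{a+1}=\alpha(a,a)<\dots<\alpha(a,3)<\frac2a,\qquad \alpha(a,2)=\frac2{a-1}.\tag{1}$$
In particular, $\alpha(a,b)\le1/2$ when $a,b\ge3$.

For a $k$-graph $J$ put $\lambda_x(J)=v(J)-(k-2+x)e(J)$. Then
$$\lambda_x(J\cup J')=\lambda_x(J)+\lambda_x(J')-\lambda_x(J\cap J').$$
If $p=Cp_{a,b}$ and $\alpha=\alpha(a,b)$, then $n^{v(J)}p^{e(J)}=C^{e(J)}n^{\lambda_\alpha(J)}$.

**Lemma 4.** *Let $a\ge b\ge2$, $\alpha=\alpha(a,b)$ and $\beta=\beta_b$. Let $J$ have at least one edge.*

*(a) If $J\subseteq K_b^+$, then $\lambda_\beta(J)\ge2-\beta$. Equality holds exactly when $J$ is $K_b^+$ or a single edge with no further vertices.*

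*(b) If $a>b$ and $J\subseteq K_a^+$, then $\lambda_\alpha(J)\ge2-\beta$. Equality holds exactly when $J=K_a^+$.*

*Proof.* Isolated vertices strictly increase $\lambda_x$. So assume that $J$ is the expansion of a graph $J_0$ with $j$ vertices, none isolated. Then
$$\lambda_x(J)=j-xe(J_0)\ge g_x(j):=j-x\binom j2,$$
with equality exactly when $J_0$ is complete. The function $g_x$ is strictly concave, and $g_\beta(2)=g_\beta(b)=g_\alpha(a)=2-\beta$. This proves (a). If $a>b$, then $\alpha<\beta$ by (1). Hence $g_\alpha(2)>g_\alpha(a)$, which proves (b). ∎

The next lemma is the standard counting form of Erdős's box theorem [7].

**Lemma 5.** *Let $E\subseteq X_1\times\dots\times X_j$ have density at least $\theta$. Choose $u$ points from each $X_i$, all independently and uniformly. With probability at least $\theta^{u^j}$, all $u^j$ resulting tuples lie in $E$.*

*Proof.* Start with one point in each coordinate. In each coordinate in turn, replace the point by $u$ independent points and apply $\mathbb E Y^u\ge(\mathbb EY)^u$, where $Y$ is the success probability conditional on the other coordinates. ∎

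For the value of $t$ under consideration put $q=v(K_t^+)$. In a coloured $k$-graph, call a pair $xy$ *$\chi$-rich* if it lies in $q$ edges of colour $\chi$ that are pairwise disjoint outside $\{x,y\}$. In a complete $k$-partite $k$-graph of colour $\chi$ whose parts have size at least $q$, every pair from different parts is $\chi$-rich.

**Lemma 6.** *Let $u\le t$. Consider vertex-disjoint expanded cliques of colour $\chi$, single vertices allowed, with at least $u$ branch vertices in total. If every pair of branch vertices from different cliques is $\chi$-rich, then there is a $K_u^+$ of colour $\chi$.*

*Proof.* Keep $u$ branch vertices and the clique edges joining them. Expand the missing pairs one at a time. Before each step fewer than $q$ vertices are in use, so one of the $q$ available edges meets them only in the pair being expanded. ∎

We also use Harris's inequality and the following published results.

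**Zykov's theorem [18].** Among $K_\ell$-free graphs on $u$ vertices, the $(\ell-1)$-partite Turán graph has the most copies of $K_k$, namely $(\pi_{\ell-1}+o(1))\binom uk$.

**The Kővári–Sós–Turán theorem [12].** A $K_{N,N}$-free graph on $u$ vertices has $O_N(u^{2-1/N})$ edges.

**Janson's inequality** (a standard consequence of [11, Theorem 2.14]). Let $F$ be a fixed $k$-graph without isolated vertices, and put
$$\Phi_F=\min\{n^{v(J)}p^{e(J)}:J\subseteq F,\ e(J)\ge1\}.$$
Given at least $\sigma n^{v(F)}$ copies of $F$ on $[n]$, the probability that at most $\frac\sigma2n^{v(F)}p^{e(F)}$ of them lie in $R$ is at most $\exp(-c\Phi_F)$, where $c=c(F,\sigma)>0$.

**The container theorem** (a special case of [2, Theorem 2.2]). For all $u\in\mathbb N$ and $K_0,\sigma>0$ there is $K$ with the following property. Let $\mathcal H$ be a nonempty $u$-uniform hypergraph and let $\tau\in(0,1)$. Suppose that, for $1\le j\le u$, any $j$ vertices lie in at most $K_0\tau^{j-1}e(\mathcal H)/v(\mathcal H)$ edges. Then there is a family $\mathcal S$ of vertex sets of size at most $K\tau v(\mathcal H)$, and for each $S\in\mathcal S$ a set $f(S)$ spanning fewer than $\sigma e(\mathcal H)$ edges, such that every independent set $I$ satisfies $S\subseteq I\subseteq S\cup f(S)$ for some $S\in\mathcal S$.

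## 3. Colourings of the seed

**Proposition 7.** *Let $\ell\ge k\ge3$, $\pi_{\ell-1}<d\le1$, $t\ge s\ge3$ and $t\ge4$. There are $\kappa,\mu>0$ and $N\in\mathbb N$ such that, for every seed $H$ of density $d$, there is a graph $G$ on $[n]$ with at least $\kappa n^\ell$ copies of $K_\ell$ and the following property.*

*Let $\Gamma\supseteq H$ be a $k$-graph on $[n]$, coloured with no red $K_t^+$ and no blue $K_s^+$.*

*(a) Suppose that every set of at least $\mu n$ vertices contains a monochromatic $K_{t-2}^+$. Then, for some colour $\chi$, the edges of $G$ that are not $\chi$-rich form a $K_{N,N}$-free graph.*

*(b) If $s\le k$, the edges of $G$ that are not red-rich form a $K_{N,N}$-free graph.*

*Proof.* Set
$$\delta=\frac{d-\pi_{\ell-1}}3,\quad \gamma=\frac{\delta}{\binom k2},\quad \varepsilon=\frac\gamma4,\quad \theta=\frac{\varepsilon\delta}{4k},\quad \tau=\theta^{2q^k},\quad N=\left\lceil\frac{8k^2q^2}\tau\right\rceil.$$
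Let $\rho(X_1,\dots,X_k)$ be the probability that independent uniform points $x_i\in X_i$ form an edge of $H$. Write $x$ for $\{x\}$ and $\rho(W)$ for $\rho(W,\dots,W)$. Given a colouring, define $\rho_\chi$ in the same way using only the edges of $H$ of colour $\chi$.

**Step 1: a set without sparse cuts.** We find a set $W$ of size $m\ge c_0n$, where $c_0=c_0(\varepsilon,\delta)>0$, with $\rho(W)\ge\pi_{\ell-1}+2\delta$ and the following property.

> $(*)$ If $S\subseteq W$ and $\varepsilon m\le|S|\le(1-\varepsilon)m$, then with probability at least $\varepsilon\delta$ a random tuple in $W^k$ forms an edge meeting both $S$ and $W\setminus S$.

Start with $W=[n]$. Suppose that $S$ violates $(*)$, and put $x=|S|/|W|$. Since $\rho(W)\ge2\delta$,
$$(1-\varepsilon/2)\rho(W)\le x^k\rho(S)+(1-x)^k\rho(W\setminus S)\le(1-\varepsilon)\max\{\rho(S),\rho(W\setminus S)\}.$$
Replace $W$ by the denser side. This multiplies $\rho(W)$ by at least $1+\varepsilon/2$ and keeps at least an $\varepsilon$-fraction of the vertices. The process therefore stops after boundedly many steps.

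**Step 2: the graph $G$.** Join $x,y\in W$ if $\rho(x,y,W,\dots,W)\ge\gamma$. The probability that a random tuple in $W^k$ forms an edge of $H$ containing a non-edge of $G$ is at most $\binom k2\gamma=\delta$. So $G$ has at least $(\pi_{\ell-1}+\delta)\binom mk$ copies of $K_k$.

By Zykov's theorem, we can fix $u$ such that every $K_\ell$-free graph on $u$ vertices has at most $(\pi_{\ell-1}+\delta/2)\binom uk$ copies of $K_k$. By averaging, at least a $\delta/2$-fraction of the $u$-subsets of $W$ contain a $K_\ell$. Hence $G$ has at least $\kappa n^\ell$ copies of $K_\ell$, for some constant $\kappa>0$.

Put $\mu=\tau\theta c_0/2$ and fix a colouring as in the statement. Write $\bar\chi$ for the colour other than $\chi$.

**Step 3: pairs that are not rich.** Suppose that $xy\in E(G)$ is not $\chi$-rich. Take a maximal family of $\chi$-coloured edges through $xy$ that are otherwise disjoint. It shows that all $\chi$-coloured edges through $xy$ meet a fixed set of fewer than $kq$ other vertices. Thus $\rho_\chi(x,y,W,\dots,W)\le k^2q/m\le\gamma/2$.

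Consequently, if $X,Y$ are the sides of a $K_{N,N}$ in $G$ with no $\chi$-rich edge, then
$$\rho_{\bar\chi}(X,Y,W,\dots,W)\ge\gamma/2.\tag{2}$$

This proves (b). Indeed, suppose that (2) holds with $\bar\chi$ blue, and sample $q$ points in each coordinate. By Lemma 5, all resulting tuples are blue edges with probability at least $\tau$. Some two sampled points coincide with probability at most $(kq)^2/N<\tau$. So there is a blue complete $k$-partite $k$-graph with parts of size $q$. If $s\le k$, Lemma 6 gives a blue $K_s^+$, a contradiction.

From now on assume the hypothesis of (a).

**Step 4: few vertices have dense links in both colours.** Let $X_1,\dots,X_{k-1},Y_1,\dots,Y_{k-1}\subseteq W$ each have size at least $N$. We claim that fewer than $\theta m$ vertices $z\in W$ satisfy
$$\rho_{\rm red}(z,X_1,\dots,X_{k-1})\ge\theta\quad\text{and}\quad\rho_{\rm blue}(z,Y_1,\dots,Y_{k-1})\ge\theta.\tag{3}$$

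Suppose not. Independently sample a list $P_i$ of $q$ points from each $X_i$, and a list $Q_i$ of $q$ points from each $Y_i$. Let $Z$ be the set of $z$ for which all tuples in $\{z\}\times\prod_iP_i$ are red edges and all tuples in $\{z\}\times\prod_iQ_i$ are blue edges.

By Lemma 5, a vertex satisfying (3) lies in $Z$ with probability at least $\tau$. Some two sampled points coincide with probability at most $(2kq)^2/N\le\tau/2$. Hence there is an outcome in which all sampled points are distinct and $|Z|\ge\tau\theta m/2\ge\mu n$.

Since an edge has $k$ distinct vertices, $Z$ contains no sampled point. So $Z,P_1,\dots,P_{k-1}$ are the parts of a red complete $k$-partite $k$-graph, and $Z,Q_1,\dots,Q_{k-1}$ are the parts of a blue one.

The set $Z$ contains a monochromatic $K_{t-2}^+$. If it is red, add a vertex of $P_1$ and a vertex of $P_2$; here we use $k\ge3$. Lemma 6 then gives a red $K_t^+$. If it is blue, use $Q_1$ and $Q_2$ to obtain a blue $K_t^+\supseteq K_s^+$. Both outcomes are impossible, which proves the claim.

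**Step 5: one colour is dense at almost every vertex.** Let
$$S_\chi=\{z\in W:\rho_\chi(z,W,\dots,W)\ge\theta\}.$$
Step 4 gives $|S_{\rm red}\cap S_{\rm blue}|<\theta m$. An edge of $H[W]$ that meets both $S_\chi$ and $W\setminus S_\chi$ is of one of three kinds:

* it has colour $\chi$ and a vertex outside $S_\chi$;
* it has colour $\bar\chi$ and a vertex outside $S_{\bar\chi}$;
* it has a vertex in $S_{\rm red}\cap S_{\rm blue}$.

A random tuple in $W^k$ forms an edge of any one kind with probability at most $k\theta$, and $3k\theta<\varepsilon\delta$. By $(*)$, each $S_\chi$ has size less than $\varepsilon m$ or more than $(1-\varepsilon)m$. If both were small, then $\rho(W)\le2(\varepsilon+\theta)<2\delta$, which is false. So we can fix $\chi$ with $|S_\chi|>(1-\varepsilon)m$.

**Step 6: conclusion.** Suppose that $G$ contains a $K_{N,N}$, with sides $X$ and $Y$, having no $\chi$-rich edge. By (2), at least $(\gamma/2-\theta)m=(2\varepsilon-\theta)m$ vertices $z\in W$ satisfy
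$$\rho_{\bar\chi}(z,X,Y,W,\dots,W)\ge\theta,$$
where $W$ appears $k-3$ times. At least $(\varepsilon-\theta)m\ge\theta m$ of these vertices lie in $S_\chi$. This contradicts Step 4. ∎

## 4. Monochromatic cliques in prescribed positions

Write $K_w^{(k)}$ for the complete $k$-graph on $w$ vertices.

**Lemma 8.** *Let $a,b\ge3$ and $\gamma>0$, and let $w$ satisfy $K_w^{(k)}\to(K_a^+,K_b^+)$. There is $C$ with the following property. Let $\mathfrak T$ be a collection of at most $2^n$ families $\mathcal T\subseteq\binom{[n]}w$, each of size at least $\gamma\binom nw$. If $p\ge Cp_{a,b}$, then a.a.s., for every $\mathcal T\in\mathfrak T$ and every colouring of $R$, some member of $\mathcal T$ contains a red $K_a^+$ or a blue $K_b^+$.*

*Proof.* By symmetry and monotonicity, assume that $a\ge b$ and $p=Cp_{a,b}$ with $C\ge1$. Put $A=K_a^+$, $B=K_b^+$, $\beta=\beta_b$, $\sigma=\gamma/(8\,w!)$ and $M=n^{v(A)}p^{e(A)}$. Let $P$ be a single edge if $a=b$, and let $P=A$ if $a>b$. By Lemma 4,
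$$\Phi:=\Phi_A=n^{v(P)}p^{e(P)}\ge Cn^{2-\beta}.$$

A *piece* is a copy of $P$ in $R$ that shares no edge with another copy of $P$ in $R$. Let $\mathcal E$ be the event that at most $\sigma M/2$ copies of $A$ in $R$ have an edge lying in no piece. If $a=b$, then $\mathcal E$ always holds. If $a>b$, the expected number of pairs of distinct copies of $A$ sharing an edge is
$$O\Bigg(\sum_{J\subsetneq A,\ e(J)\ge1}\frac{M^2}{n^{v(J)}p^{e(J)}}\Bigg)=o(M)$$
by Lemma 4(b). So $\mathcal E$ holds a.a.s.

*Supersaturation.* Fix $\mathcal T\in\mathfrak T$. Let $\mathcal A$ and $\mathcal B$ be the families of copies of $A$ and $B$ in $K_n^{(k)}$ that lie inside a member of $\mathcal T$. For any $D\subseteq\binom{[n]}k$, each member of $\mathcal T$ contains a copy of $B$ within $D$ or a copy of $A$ avoiding $D$. A set of $v$ vertices lies in at most $n^{w-v}$ members. Therefore:

> $(**)$ At least $\sigma n^{v(B)}$ members of $\mathcal B$ lie in $D$, or at least $2\sigma n^{v(A)}$ members of $\mathcal A$ avoid $D$.

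In particular, $\sigma n^{v(B)}\le|\mathcal B|\le n^{v(B)}$.

*Containers.* View $\mathcal B$ as an $e(B)$-uniform hypergraph on $\binom{[n]}k$, and put $\tau=n^{-(k-2)-\beta}$. By Lemma 4(a), any $j\ge1$ edges of $B$ span at least $k+(k-2+\beta)(j-1)$ vertices. So any $j$ elements of $\binom{[n]}k$ lie in $O(\tau^{j-1}n^{v(B)-k})$ members of $\mathcal B$.

The container theorem gives $\mathcal S$ and $f$ with $|S|\le Kn^{2-\beta}$ for all $S\in\mathcal S$, where $K$ does not depend on $C$ or $\mathcal T$. Apply $(**)$ to $f(S)$. Since $|S|=o(n^k)$, at least $\sigma n^{v(A)}$ members of $\mathcal A$ avoid $S\cup f(S)$. Let $X_S$ count those that lie in $R$. Janson's inequality gives
$$\mathbb P(X_S\le\sigma M/2)\le\exp(-c\Phi),$$
where $c>0$ does not depend on $C$, $\mathcal T$ or $S$.

*Union bound.* Suppose that $\mathcal E$ holds and that some colouring of $R$ has no red member of $\mathcal A$ and no blue member of $\mathcal B$. The set $I$ of blue edges lying in pieces is independent in $\mathcal B$. Hence $S\subseteq I\subseteq S\cup f(S)$ for some $S\in\mathcal S$.

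Every copy counted by $X_S$ has an edge in no piece, since otherwise it would be red. So $X_S\le\sigma M/2$. Moreover, $S$ is covered by $j\le K\Phi/C$ edge-disjoint copies of $P$ in $R$.

Given $j$, there are at most $n^{jv(P)}/j!$ choices for these copies, and then at most $2^{je(P)}$ choices for $S$. The presence of the copies is an increasing event, while $X_S\le\sigma M/2$ is decreasing. By Harris's inequality, the probability that $\mathcal E$ holds and such a colouring exists is at most
$$\exp(-c\Phi)\sum_{j\le K\Phi/C}\frac{(2^{e(P)}\Phi)^j}{j!}\le\exp(-c\Phi)\left(\frac{3\cdot2^{e(P)}C}{K}\right)^{K\Phi/C}\le\exp(-c\Phi/2),$$
provided $C$ is large. Since $\Phi\ge n^{3/2}$, a union bound over $\mathfrak T$ finishes the proof. ∎

**Lemma 9.** *Let $a\ge3$, $b\ge2$, $h\in\mathbb N$ and $\gamma>0$, and let $w$ satisfy $K_w^{(k)}\to(K_a^+,K_b^+)$. Let $\mathcal U$ be a set of at least $\gamma\binom nw^h$ ordered $h$-tuples of pairwise disjoint $w$-subsets of $[n]$. If $b\ge3$, assume that $p\ge Cp_{a,b}$ for a sufficiently large constant $C$. If $b=2$, assume that $p/p_{a,2}\to\infty$.*

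*Then a.a.s., for every colouring of $R$ without a red $K_a^+$, there is $(U_1,\dots,U_h)\in\mathcal U$ such that each $U_i$ contains a blue $K_b^+$. The same holds with the colours exchanged.*

*Proof.* Suppose that $b\ge3$. Call $(U_1,\dots,U_i)$ *extendable* if it is an initial segment of at least $\gamma2^{-i}\binom nw^{h-i}$ members of $\mathcal U$. The empty sequence is extendable. By averaging, every extendable sequence of length $i<h$ has at least $\gamma2^{-i-1}\binom nw$ continuations $U_{i+1}$ that keep it extendable.

This defines polynomially many families of $w$-sets, none depending on $R$. Apply Lemma 8 to these families and choose $U_1,\dots,U_h$ in turn. An extendable sequence of length $h$ belongs to $\mathcal U$.

Now suppose that $b=2$, and let $F$ be the disjoint union of $h$ copies of $K_a^+$. As $w\ge v(K_a^+)$, every member of $\mathcal U$ supports a copy of $F$ with one component in each $U_i$. Each copy arises from $O(n^{hw-v(F)})$ members, so there are $\Omega(n^{v(F)})$ such copies.

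By Lemma 4(b), $\lambda_{\alpha(a,2)}(J)\ge0$ for all $J\subseteq F$, and hence $\Phi_F\to\infty$. By Janson's inequality, a.a.s. one of these copies lies in $R$. Each of its components must contain a blue edge. ∎

## 5. Proof of Theorem 3

Fix $a\ge b\ge3$. Put $A=K_a^+$, $B=K_b^+$, $\alpha=\alpha(a,b)$, $\beta=\beta_b$ and $\lambda=\lambda_\alpha$. A colouring is *good* if it has no red $A$ and no blue $B$. A $k$-graph $F$ is *minimal* if $F\to(A,B)$ but every proper subhypergraph has a good colouring.

A minimal $F$ has no isolated vertices. Moreover, every edge $e$ of $F$ is the only common edge of some copy $A_e$ of $A$ and some copy $B_e$ of $B$. To see this, take a good colouring of $F-e$ and try both colours on $e$. We fix such copies for every $e$.

### 5.1. Minimal hypergraphs are dense

**Lemma 10.** *Every minimal $F$ satisfies $\lambda(F)\le0$, with strict inequality if $a>b$.*

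*Proof.* The *ends* of an edge $e$ are the two branch vertices of $A_e$ that lie in $e$. They have degree at least $a-1\ge2$ in $F$. Call $e$ *thin* if all its other vertices have degree $1$, and *thick* otherwise.

In any copy of $A$ or $B$ containing a thin edge, the branch vertices in that edge are its ends. Considering $A_e$ and $B_e$, we see that an end of a thin edge has degree at least $a+b-3\ge a$.

Call a vertex $v$ *weak* if it has degree exactly $a$ and all its edges $e_1,\dots,e_a$ are thin. This is possible only when $b=3$. The other ends $x_1,\dots,x_a$ of these edges are the *partners* of $v$.

Given a weak vertex $v$, fix a good colouring of the edges not containing $v$. A copy of $A$ or $B$ through $v$ uses exactly $a-1$ or exactly $2$ of the edges $e_i$, respectively. No extension of the colouring is good, which gives two facts.

* Colour one $e_i$ blue and the others red. There must be a red $A$ whose branch vertices are $v$ and the $x_j$ with $j\ne i$. Since $i$ is arbitrary and $a\ge3$, the partners are distinct, and any two lie in a red edge avoiding $v$. Also, each partner lies in at least $a-2$ red edges that avoid $v$ and contain another partner.
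* Colour two edges $e_i,e_j$ blue and the others red. There must be a blue $B$ with branch vertices $v,x_i,x_j$. So any two partners also lie in a blue edge avoiding $v$.

It follows that no partner $x_i$ is weak. Otherwise a red and a blue edge through $x_i,x_j$ would both be thin with ends $x_i,x_j$, and the partners of $x_i$ would not be distinct.

Now give each edge a charge of $k-2+\alpha$, distributed as follows.

* A thin edge gives $1$ to each of its $k-2$ vertices of degree $1$. If it has a weak end, it gives $\alpha$ to that end. Otherwise it gives $\alpha/2$ to each end.
* A thick edge gives $\alpha$ to each end, $1-\alpha$ to one further vertex of degree at least $2$, and $1$ to each of its remaining $k-3$ vertices.

Since $\alpha\le1/2$, a thick edge gives at least $\alpha$ to each of its vertices.

A vertex of degree $1$ receives $1$. A vertex of degree at least $2$ that is not an end of any edge receives at least $2(1-\alpha)\ge1$. We show that every end $x$ receives at least $(a+1)\alpha/2$.

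*Case 1: $x$ is weak.* It receives $a\alpha$.

*Case 2: $x$ is a partner of a weak vertex $v$.* Use the colouring fixed above, and consider the edges that avoid $v$ and contain $x$ and another partner of $v$. If such an edge is thin, its ends are two partners, so it gives $\alpha/2$ to $x$.

In each colour, these edges cover the other $a-1$ partners. So in each colour, either one of them is thick or there are at least $a-1$ of them. As there are at least $a-2$ red ones, the red edges give $x$ at least $(a-1)\alpha/2$. The blue edges give at least $\alpha$.

*Case 3: $x$ is neither weak nor a partner of a weak vertex.* Every thin edge at $x$ gives it $\alpha/2$. If there is no such edge, $x$ receives at least $(a-1)\alpha\ge(a+1)\alpha/2$. Otherwise $x$ has degree at least $a$. As it is not weak, it has degree at least $a+1$ or lies in a thick edge. Either way it receives at least $(a+1)\alpha/2$.

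By (1), $(a+1)\alpha/2\ge1$, strictly if $a>b$. Summing over all vertices gives $(k-2+\alpha)e(F)\ge v(F)$, strictly if $a>b$. ∎

### 5.2. Exploring a minimal hypergraph

Let $F$ be minimal. We build $F_0\subsetneq F_1\subsetneq\cdots\subseteq F$, starting from a copy $F_0$ of $A$, so that $\lambda(F_0)=2-\beta$. The *birth time* of an edge is the least $i$ for which it lies in $F_i$.

A copy of $A$ or $B$ in $F$ *straddles* $F_i$ if it has an edge in $F_i$ and an edge outside $F_i$. If $F_i\ne F$, some copy straddles $F_i$. Otherwise good colourings of $F_i$ and $F-E(F_i)$ would combine to a good colouring of $F$. We take one of two kinds of step.

**(I)** If $a>b$ and a copy $A'$ of $A$ straddles $F_i$, put $F_{i+1}=F_i\cup A'$.

**(II)** Otherwise choose a straddling copy $B'$ of $B$ and a *root* $e\in E(B')\cap E(F_i)$, minimising the birth time of $e$ over all such choices. If $a=b$, put $F_{i+1}=F_i\cup B'$. If $a>b$, put
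$$F_{i+1}=F_i\cup B'\cup\bigcup_{f\in E(B')\setminus E(F_i)}A_f.$$

The birth times of successive roots are non-decreasing. This is because an edge of $F_i$ that lies in no straddling copy of $B$ cannot lie in one at a later time.

**Lemma 11.** *We have $\lambda(F_{i+1})\le\lambda(F_i)$. If equality holds, the step is of type (II) and the new edges meet $V(F_i)$ only inside the root.*

*Proof.* A step of type (I) changes $\lambda$ by $\lambda(A)-\lambda(A'\cap F_i)$, which is negative by Lemma 4(b).

For a step of type (II), put $J=B'\cap F_i$. This is a proper subhypergraph of $B'$ containing the root. If $a=b$, the change is $\lambda_\beta(B)-\lambda_\beta(J)$, and Lemma 4(a) gives the result.

Let $a>b$. Join two of the added copies $A_f$ if they share an edge. Let $Q_1,\dots,Q_g$ be the unions of the copies in the resulting connected components. These hypergraphs are pairwise edge-disjoint. They are also edge-disjoint from $F_i$, because (I) did not apply.

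Build $Q_j$ one copy at a time, with each new copy sharing an edge with an earlier one. Lemma 4(b) gives $\lambda(Q_j)\le2-\beta$. Let $B_j$ be the hypergraph formed by the edges of $B'$ in $Q_j$, without isolated vertices. The sets $E(B_j)$ are nonempty and partition $E(B')\setminus E(J)$. By Lemma 4(a), $\lambda(Q_j)\le\lambda_\beta(B_j)$.

The step adds exactly $\sum_je(Q_j)$ edges, and
$$v(F_{i+1})-v(F_i)\le v(B')-v(J)+\sum_j\big(v(Q_j)-v(B_j)\big).\tag{4}$$
Therefore
$$\begin{aligned}
\lambda(F_{i+1})-\lambda(F_i)&\le v(B')-v(J)+\sum_j\big(\lambda(Q_j)-v(B_j)\big)\\
&\le v(B')-v(J)-(k-2+\beta)\sum_je(B_j)\\
&=\lambda_\beta(B')-\lambda_\beta(J)\le0.
\end{aligned}$$
If equality holds, then $J$ is just the root, by Lemma 4(a). Equality also holds in (4), so each set $V(Q_j)\setminus V(B_j)$ is disjoint from $V(F_i)$. This proves the last assertion. ∎

### 5.3. Counting explorations

Since $\alpha$ is rational, there is $\eta>0$ such that all values of $\lambda$ lie in $\eta\mathbb Z$. Put $T=\lceil\ln n\rceil$. Stop the exploration at the first $i$ for which $F_i=F$, or $\lambda(F_i)<0$, or $i=T$.

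By Lemmas 10 and 11, we have $i\ge1$ and $e(F_i)\ge i$, and at least one of the following holds:

* $i=T$ and $\lambda(F_i)\le2$;
* $\lambda(F_i)\le0$, and in fact $\lambda(F_i)\le-\eta$ if $a>b$.

We claim that, over all minimal $F$, explorations stopping at time $i$ produce at most $K^i$ isomorphism types of $F_i$, for some constant $K=K(k,a,b)\ge1$.

Label the vertices in order of appearance. Each step adds a bounded number of vertices and edges. Call a step *neutral* if it leaves $\lambda$ unchanged. There are at most $2^i$ choices for the set of neutral steps. At most $2/\eta+1$ steps are not neutral, and each of these can be carried out in $(i+1)^{O(1)}$ ways.

The birth times of the roots of the neutral steps form a non-decreasing sequence in $\{0,\dots,i-1\}$ of length at most $i$. There are at most $4^i$ such sequences. Given its birth time, a root has $O(1)$ possibilities. Given its root, a neutral step has $O(1)$ possibilities, by Lemma 11. Multiplying these bounds proves the claim.

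Now let $p\le cp_{a,b}$ with $Kc\le\exp(-3)$. A given $k$-graph $F'$ appears in $R$ with probability at most $c^{e(F')}n^{\lambda(F')}$. If $R\to(A,B)$, then $R$ contains a minimal hypergraph, and hence one of the types just counted. So
$$\mathbb P\big(R\to(A,B)\big)\le(Kc)^Tn^2+n^{-\eta'}\sum_{i\ge1}(Kc)^i\le\frac1n+2Kc\,n^{-\eta'},$$
where $\eta'=\eta$ if $a>b$ and $\eta'=0$ if $a=b$. This tends to $0$ if $a>b$, and also if $c=c(n)\to0$. Theorem 3 follows. ∎

## 6. Proof of Theorem 1

Put $r=\lceil s/\ell\rceil$ and $r'=\lceil t/\ell\rceil$. Note that $t\ge4$ and $2\le r'\le t-2$. Define
$$\hat p=\begin{cases}\max\{p_{t,r},\,p_{s,r'}\}&\text{if }s>\ell,\\ p_{s,r'}&\text{if }s\le k.\end{cases}$$

We first check that, for $s>\ell$, this is the value stated in the theorem. This is clear if $s=t$. If $s<t$, then (1) gives $\alpha(s,r')\ge2/(\max\{s,r'\}+1)$, and there are four cases.

* If $r\ge3$, then $\alpha(s,r')\ge2/t>\alpha(t,r)$.
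* If $r=2$ and $s\le t-2$, then $\alpha(s,r')\ge2/(t-1)=\alpha(t,r)$.
* If $r=r'=2$, then $\alpha(s,r')=2/(s-1)>\alpha(t,r)$.
* Otherwise $(s,t)=(2\ell,2\ell+1)$, and $\alpha(s,r')=\alpha(s,3)<2/s=\alpha(t,r)$.

### The 0-statement

A random partition shows that $[n]$ can be split into $\ell$ classes such that at least $\pi_\ell\binom nk$ of the $k$-sets meet each class at most once. These $k$-sets form a seed $H$ of density $d$.

Suppose that $s>\ell$ and that $R$ has a colouring with no red $K_t^+$ and no blue $K_r^+$. Colour $H$ blue, and use this colouring on $R\setminus H$. There is no red $K_t^+$. A blue $K_s^+$ would have $r$ branch vertices in one class. The edges joining them are not in $H$, so they would form a blue $K_r^+$ in $R\setminus H$. Hence
$$R\not\to(K_t^+,K_r^+)\quad\Longrightarrow\quad H\cup R\not\to(K_t^+,K_s^+).$$
Colouring $H$ red shows in the same way, for any $s\ge3$, that
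$$R\not\to(K_{r'}^+,K_s^+)\quad\Longrightarrow\quad H\cup R\not\to(K_t^+,K_s^+).$$

Theorem 3 supplies the required colouring of $R$ when both clique orders are at least $3$. For a pair $(K_a^+,K_2^+)$, the first moment shows that $R$ a.a.s. contains no $K_a^+$ when $p=o(p_{a,2})$, so a single colour suffices. This proves the 0-statement for $p=o(\hat p)$. If $s>2\ell$, then $t>r\ge3$, and Theorem 3 gives it for $p\le c\hat p$.

### The 1-statement

Assume that $p/\hat p\to\infty$, or that $s>2\ell$ and $p\ge C\hat p$ for a large constant $C$. Let $H$ be a seed of density $d$, and take $\kappa,\mu,N$ and $G$ from Proposition 7.

Fix $w$ with $K_w^{(k)}\to(K_t^+,K_t^+)$. By the Kővári–Sós–Turán theorem, we can fix $L$ such that every $K_{N,N}$-free graph on $\ell Lw$ vertices has fewer than $L^2$ edges.

Let $\mathcal U$ consist of all tuples $(U_{i,j})_{i\in[\ell],\,j\in[L]}$ of pairwise disjoint $w$-sets such that $U_{i,j}$ and $U_{i',j'}$ are completely joined in $G$ whenever $i\ne i'$. Apply Lemma 5 to the ordered copies of $K_\ell$ in $G$, with $Lw$ points in each coordinate. Repeated points occur with probability $O(1/n)$, so $|\mathcal U|\ge\gamma\binom nw^{\ell L}$ for a constant $\gamma>0$ independent of $H$. The family $\mathcal U$ depends on $H$, but not on $R$ or on any colouring.

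The following three properties hold a.a.s.

**(P1)** For every colouring of $R$ without a blue $K_s^+$, some member of $\mathcal U$ has a red $K_{r'}^+$ in each of its sets.

**(P2)** If $s>\ell$, then for every colouring of $R$ without a red $K_t^+$, some member of $\mathcal U$ has a blue $K_r^+$ in each of its sets.

**(P3)** If $s>\ell$, then in every colouring of $R$, every set of at least $\mu n$ vertices contains a monochromatic $K_{t-2}^+$.

Properties (P1) and (P2) follow from Lemma 9. For (P3), note that $p/p_{t,2}\to\infty$ by (1). If $t\ge5$, then $p_{t,2}=p_{t-2,t-2}$, and we apply Lemma 8 to the families $\binom Zw$ with $|Z|\ge\mu n$. If $t=4$, we only need an edge in every such set. This fails with probability at most $2^n\exp(-\Omega(pn^k))=o(1)$, since $pn^k\ge n^{4/3}$.

Suppose that these properties hold and that $H\cup R$ has a colouring with no red $K_t^+$ and no blue $K_s^+$. By Proposition 7, there is a colour $\chi$ such that the edges of $G$ that are not $\chi$-rich form a $K_{N,N}$-free graph. If $s\le k$, then $\chi$ is red. Take $(U_{i,j})\in\mathcal U$ from (P1) if $\chi$ is red, and from (P2) if $\chi$ is blue.

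Fewer than $L^2$ edges of $G$ inside $\bigcup U_{i,j}$ fail to be $\chi$-rich. Choose $j_1,\dots,j_\ell\in[L]$ independently and uniformly. Each such edge joins two different sets among $U_{1,j_1},\dots,U_{\ell,j_\ell}$ with probability at most $L^{-2}$. So for some choice, every pair of vertices from two different chosen sets is $\chi$-rich.

Apply Lemma 6 to the monochromatic cliques in the chosen sets. If $\chi$ is red, they have $\ell r'\ge t$ branch vertices, and we obtain a red $K_t^+$. If $\chi$ is blue, they have $\ell r\ge s$ branch vertices, and we obtain a blue $K_s^+$. This contradiction proves Theorem 1. Corollary 2 is the case $k=\ell=3$, $s=t$. ∎

**Remark.** For $\ell<s=t\le2\ell$, the condition $p/\hat p\to\infty$ cannot be replaced by $p\ge C\hat p$. At $p=Cp_{t,2}$, Harris's inequality shows that $R$ contains no $K_t^+$ with probability at least $\exp\big(-C^{\binom t2}\big)-o(1)$. In that event, colour the $\ell$-partite seed blue and all other edges red. In particular, in the case $t=4$ of [1, Theorem 1.1], the constant $C$ must be replaced by a function tending to infinity.

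## References

[1] E. Aigner-Horev, D. Hefetz, M. Schacht, Ramsey properties of randomly perturbed hypergraphs, arXiv:2311.01750. Conference version: APPROX/RANDOM 2024, LIPIcs 317, Article 59.

[2] J. Balogh, R. Morris, W. Samotij, Independent sets in hypergraphs, *J. Amer. Math. Soc.* 28 (2015).

[3] C. Bowtell, R. Hancock, J. Hyde, Proof of the Kohayakawa–Kreuter conjecture for the majority of cases, arXiv:2307.16760.

[4] M. Christoph, A. Martinsson, R. Steiner, Y. Wigderson, Resolution of the Kohayakawa–Kreuter conjecture, *Proc. London Math. Soc.* 130 (2025).

[5] D. Conlon, W. T. Gowers, Combinatorial theorems in sparse random sets, *Ann. of Math.* 184 (2016).

[6] S. Das, A. Treglown, Ramsey properties of randomly perturbed graphs: cliques and cycles, *Combin. Probab. Comput.* 29 (2020).

[7] P. Erdős, On extremal problems of graphs and generalized graphs, *Israel J. Math.* 2 (1964).

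[8] E. Friedgut, V. Rödl, M. Schacht, Ramsey properties of random discrete structures, *Random Structures Algorithms* 37 (2010).

[9] L. Gugelmann, R. Nenadov, Y. Person, N. Škorić, A. Steger, H. Thomas, Symmetric and asymmetric Ramsey properties in random hypergraphs, *Forum Math. Sigma* 5 (2017).

[10] E. Heath, D. McGinnis, Asymmetric Ramsey properties of randomly perturbed graphs, arXiv:2311.00857.

[11] S. Janson, T. Łuczak, A. Ruciński, *Random Graphs*, Wiley, 2000.

[12] T. Kővári, V. T. Sós, P. Turán, On a problem of K. Zarankiewicz, *Colloq. Math.* 3 (1954).

[13] M. Krivelevich, B. Sudakov, P. Tetali, On smoothed analysis in dense graphs and formulas, *Random Structures Algorithms* 29 (2006).

[14] E. Kuperwasser, W. Samotij, Y. Wigderson, On the Kohayakawa–Kreuter conjecture, arXiv:2307.16611.

[15] D. Mubayi, A hypergraph extension of Turán's theorem, *J. Combin. Theory Ser. B* 96 (2006).

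[16] R. Nenadov, A. Steger, A short proof of the random Ramsey theorem, *Combin. Probab. Comput.* 25 (2016).

[17] E. Powierski, Ramsey properties of randomly perturbed dense graphs, arXiv:1902.02197.

[18] A. A. Zykov, On some properties of linear complexes, *Mat. Sbornik* 24(66) (1949).
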